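\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.0in]{geometry}
\usepackage[round]{natbib}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\win}{\textsc{success}}
\newcommand{\opt}{\textsc{opt}}
\newcommand{\pol}{\textsc{pol}}
\newcommand{\arr}{\mathcal{A}}
\newcommand{\stay}{\mathcal{L}}

\begin{document}

\title{Short Proofs for Hiring Secretaries with Stochastic Departures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the secretary problem in which each candidate arrives at a random time and remains available for a random period. Kesselheim, Psomas and Vardi proved two theorems about it. The first says that an optimal policy needs only the current time and the number of arrivals, and is monotone in the latter and, for uniform arrivals, in the former. The second says that one fixed time threshold is asymptotically optimal.

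We give short, self-contained proofs of both, by telling the policy more than the model does. Once waiting times are announced on arrival, each monotonicity statement reduces to an inclusion of sets. Once all arrival and waiting times are announced in advance, a time threshold is exactly optimal, and the Glivenko--Cantelli theorem shows that the value of this announcement vanishes in the limit.
\end{abstract}

\section{Introduction}

In the secretary problem, an employer meets $n$ candidates in random order, can compare only those already met, and wants to hire the best one. If every decision is due on the spot, the employer should let a fixed number of candidates pass and then take the first who beats all predecessors. This succeeds with probability tending to $1/e$ \citep{Lindley61,GM66}.

\citet{KPV} introduced the \emph{stochastic departure secretary problem}, in which the decision about a candidate is due only when that candidate leaves. Here the clock matters as well as the count, since it determines how much the remaining candidates will overlap. Their analysis proceeds through a series of simulations between conditional probability spaces. In this paper we derive both of their main theorems from one backward induction and a few comparisons.

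\subsection{Main results}

The arrival times of the $n$ candidates are i.i.d.\ from a distribution $\arr$ on $[0,1]$, and their waiting times are i.i.d.\ from a distribution $\stay$ on $[0,\infty)$. Let $K_t$ count the arrivals up to time $t$, and let $v_n$ be the optimal success probability. Following \citet{KPV}, a policy is \emph{bivariate} if, for some $\Theta_n\colon[0,1]\times[n]\to\{0,1\}$, it accepts a candidate departing at time $t$ exactly when that candidate is the best so far and $\Theta_n(t,K_t)=1$.

The first theorem describes an optimal policy for every $n$.

\begin{theorem}[\citealp{KPV}]\label{thm:opt}
For all $n$, $\arr$ and $\stay$, there is an optimal policy such that
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item the policy is bivariate,
\item $\Theta_n(t,k)$ is non-decreasing in $k$,
\item if $\arr$ is uniform, then $\Theta_n(t,k)$ is non-increasing in $t$.
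\end{enumerate}
The conclusion of (3) can fail for other arrival distributions.
\end{theorem}

The second says that for large $n$ the count can be ignored.

\begin{theorem}[\citealp{KPV}]\label{thm:limit}
Let $\arr$ have no point masses and let $\stay$ be arbitrary. There is a time $t^*$, depending only on $\arr$ and $\stay$, with the following property. Let $\pol^*$ accept a candidate departing at time $t$ exactly when that candidate is the best so far and $t>t^*$. Then for every $\epsilon>0$ and all sufficiently large $n$, the success probability of $\pol^*$ is at least $v_n-\epsilon$.
\end{theorem}

Our proof also shows that $\pol^*$ succeeds with probability at least $\lim_m v_m$ for \emph{every} $n$. It extends to arrival distributions with point masses if the rule ``$t\ge t^*$'' is allowed too (Remark~\ref{rem:atoms}).

\subsection{Techniques}

We let each candidate announce a name and a waiting time on arrival, and we allow acceptance at any moment before departure. The optimal policy turns out to use none of this freedom, but the larger class of policies is easier to work with. Departures no longer carry information, so part (1) of Theorem~\ref{thm:opt} is ordinary backward induction. The original proof instead changes one history into another, an entry at a time. For parts (2) and (3), we write the value of rejecting as a maximum over policies on a fixed probability space. Increasing $k$ or decreasing $t$ then shrinks the set of policies. The two resulting inequalities are due to \citet{KPV}, as are the underlying ideas of ignoring a candidate and of rescaling time. What we remove is the need to simulate futures and departures and to identify their distributions.

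For Theorem~\ref{thm:limit} we take a different route. The original proof tracks the optimal policy decision by decision. It uses a uniform limit of value functions, concentration of $K_t$ at all times, two lemmas that remove conditioning, a tail bound on the number of decisions, and an analysis of how errors accumulate in a Markov decision process. We need none of these steps. We reveal the whole schedule of arrivals and departures, after which some threshold is exactly optimal. That threshold depends on the schedule, but not on who has which rank. Deleting all but the $m$ best candidates can only help it, and by symmetry it does equally well on the next $m$ candidates, on the $m$ after those, and so on. These blocks are independent instances, and a single threshold cannot be tuned to many independent instances at once. So for each $m$ some fixed threshold is good enough, and compactness gives one for all $m$.

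\subsection{Related work}

The model and both theorems come from \citet{KPV}. Our comparisons refer to the arXiv version of that paper. We have not seen the text of the journal version, and we know of no other proofs.

Recall of a fixed number of past candidates was studied by \citet{SD75} and \citet{HK15}. In that setting the value of accepting rises while the value of rejecting falls, so a threshold is optimal; see \citet{GM66} and \citet[Theorem~3.1]{HK15}. Lemma~\ref{lem:known} is this classical argument for an arbitrary known schedule. Bounding an optimal value by revealing information is also a standard device; see \citet{BSS10}.

Attaching i.i.d.\ times to candidates listed by rank is the viewpoint of the infinite secretary problem of \citet{GS76}. \citet{Gianini77} obtained that problem as a limit of finite ones, and \citet{Rocha93} treated a recall period of fixed length. For immediate departures, a time threshold with a guarantee for every $n$ is the $1/e$-law of \citet{Bruss84}; see also \citet{BS87}.\footnote{An example in Appendix~A of \citet{KPV} gives $1/3<1/e$ as the best performance of a time threshold for $n=3$. That calculation omits binomial coefficients. Its conclusion, that time thresholds are suboptimal for $n=3$, is unaffected.} Monotonicity in $n$, which we use in Lemma~\ref{lem:delete}, is familiar from this line of work, and \citet{KPV} use a version of it. Averaging over disjoint blocks is borrowed from the treatment of $U$-statistics by \citet{Hoeffding63}.

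\section{Model}

The candidates have \emph{names} $1,\dots,n$. Candidate $i$ has an arrival time $A_i\sim\arr$ and a waiting time $L_i\sim\stay$, all independent, and departs at $D_i=\min\{A_i+L_i,1\}$. We call $Z=((A_i,L_i))_{i\in[n]}$ the \emph{schedule}. Names are assigned at random, so the ranking of the candidates is a uniformly random order on $[n]$, independent of $Z$. We write $\arr(t)=\Pr[A_i\le t]$, $S_t=\{i:A_i\le t\}$ and $K_t=|S_t|$. A policy $\pol$ accepts at most one candidate, and $\win(\pol)$ is the event that it accepts the best of all $n$.

In the model of \citet{KPV}, a policy knows at time $t$ the arrivals and departures up to and including $t$ and the order within $S_t$, and it decides on candidate $i$ at time $D_i$. We allow more: \emph{a policy learns $i$ and $L_i$ at time $A_i$, and may accept $i$ at any time in $[A_i,D_i]$.} The policies in Theorems~\ref{thm:opt} and~\ref{thm:limit} belong to the original class, so it suffices to prove both theorems with optimality measured against the larger class. Randomized policies are mixtures of deterministic ones and can be ignored.

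Call $i$ a \emph{finalist} if $i$ is the best member of $S_{D_i}$, that is, the best so far on departure.

\begin{observation}\label{obs:finalist}
A candidate is a finalist if and only if it departs strictly before every better candidate arrives. Hence each finalist departs before the next one arrives, and the last finalist is the best candidate.
\end{observation}

\section{Optimal Stopping Rule}

In this section we prove Theorem~\ref{thm:opt}. We begin with the problem that is left after a finalist has been rejected.

\begin{definition}
Let $t\in[0,1]$ and $S\subseteq[n]$, with $\Pr[A_j>t]>0$ for all $j\notin S$. In the \emph{residual problem} $G(t,S)$, the members of $S$ arrive and depart at time $t$ and must be rejected. Each other pair $(A_j,L_j)$ is conditioned on $A_j>t$, and the ranking of $[n]$ is still uniform. Let $V(t,S)$ be the supremum of the success probabilities in $G(t,S)$. The policy $\opt$ accepts the first finalist whose departure time $t$ satisfies
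\begin{equation}\label{eq:rule}
K_t/n>V(t,S_t).
\end{equation}
\end{definition}

\subsection{Optimality of a bivariate policy}

We state the next lemma without assuming identical distributions, because Section~\ref{sec:limit} applies it to a deterministic schedule.

\begin{lemma}\label{lem:bellman}
Suppose that the pairs $(A_i,L_i)$ are independent, with arbitrary distributions. Then $\opt$ is optimal. In $G(t,S)$, conditioned on any order within $S$, the optimal success probability is $V(t,S)$, and following $\opt$ after time $t$ attains it.
\end{lemma}

\begin{proof}
A policy loses nothing by postponing the acceptance of $i$ to time $D_i$ and cancelling it if $i$ is not a finalist. So it only has to choose where to stop in the sequence of \emph{states} $(t,S_t)$ at which finalists depart.

Consider the history when a finalist $i$ departs in state $(t,S)$. It consists of the pairs of the members of $S$, the order within $S$, and the fact that $A_j>t=D_i$ for all $j\notin S$. Given this history, the pairs outside $S$ are distributed as in $G(t,S)$. The order among the best of $S$ and the candidates outside $S$ is independent of the order within $S$, because permuting the ranks within $S$ leaves it unchanged. This outer order and the pairs outside $S$ determine all later states, and whether $i$ is the best overall. Thus, whatever the history, accepting $i$ succeeds with probability $|S|/n$, and the later states are distributed as in $G(t,S)$. The same reasoning applies inside a residual problem.

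We are therefore stopping a Markov chain with at most $n$ steps. Put
\[
U(t,S)=\E\bigl[\max\{|S'|/n,\;U(t',S')\}\bigr],
\]
where $(t',S')$ is the first state of $G(t,S)$ after time $t$, and the maximum is read as $0$ if there is none. Since $|S'|>|S|$, this defines a measurable function by downward induction on $|S|$. The same induction shows that, after a rejection in state $(t,S)$, no policy has conditional success probability above $U(t,S)$, and that accepting at the first later state with $|S'|/n>U(t',S')$ attains this value. Hence $U=V$ and this rule is $\opt$. One more step, at the first state of the original problem, shows that $\opt$ is optimal there.
\end{proof}

For i.i.d.\ pairs, symmetry shows that $V(t,S)$ depends only on $t$ and $k=|S|$, and we write it as $V(t,k)$. So $\opt$ is bivariate, with
\begin{equation}\label{eq:theta}
\Theta_n(t,k)=1\iff \frac{V(t,k)}{k}<\frac1n .
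\end{equation}
This proves part (1). Note that $\Theta_n(t,n)=1$ for all $t$. If $\arr(t)=1$, the states with $k<n$ do not occur, and we set $\Theta_n(t,k)=0$ for them. These values are consistent with parts (2) and (3), so from now on we only consider times with $\arr(t)<1$.

\subsection{Monotonicity in the number of arrivals}

By \eqref{eq:theta}, part (2) follows from the next lemma.

\begin{lemma}\label{lem:k}
For fixed $t$, the ratio $V(t,k)/k$ is non-increasing in $k$.
\end{lemma}

\begin{proof}
Draw a ranking and $n$ pairs conditioned on arriving after $t$. This realizes all the problems $G(t,[k])$ on one probability space, where $G(t,[k])$ disregards the first $k$ pairs. Let $E_k$ be the event that candidate $1$ is the best of $[k]$. Let $\Pi_k$ be the set of policies for $G(t,[k])$ that never look at candidates $2,\dots,k$. Then
\[
\frac{V(t,k)}{k}=\max_{\pol\in\Pi_k}\Pr[\win(\pol)\cap E_k].
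\]
Indeed, $\Pr[E_k]=1/k$, and by Lemma~\ref{lem:bellman} the optimal success probability given $E_k$ is $V(t,k)$, attained by $\opt$. On $E_k$, beating all of $[k]$ is the same as beating candidate $1$, so $\opt$ agrees there with a member of $\Pi_k$. The lemma follows since $\Pi_{k+1}\subseteq\Pi_k$ and $E_{k+1}\subseteq E_k$.
\end{proof}

\subsection{Monotonicity in time}

\begin{lemma}\label{lem:t}
If $\arr$ is uniform, then for fixed $k$ the value $V(t,k)$ is non-decreasing in $t$.
\end{lemma}

\begin{proof}
In $G(t,[k])$, rescale the clock linearly so that $[t,1]$ becomes $[0,1]$. Candidate $i>k$ now arrives at a uniform time $W_i\in[0,1]$, announces $L_i\sim\stay$, and may be accepted until
\[
\min\Bigl\{W_i+\frac{L_i}{1-t},\;1\Bigr\}.
\]
What the policy learns from the arrivals does not depend on $t$, departures tell it nothing new, and every deadline is non-decreasing in $t$. So a policy that is feasible for $t$ is feasible for every $t'>t$, with the same success probability.
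\end{proof}

With \eqref{eq:theta}, this gives part (3). Example~\ref{ex:nonuniform} in Appendix~\ref{app:example} shows that uniformity cannot be dropped, which completes the proof of Theorem~\ref{thm:opt}.

\section{Optimal Policy in the Limit}\label{sec:limit}

We turn to Theorem~\ref{thm:limit}. For $\theta\in[0,1]$, let $\pol_\theta$ accept the first finalist who departs at a time $t\ge\theta$, and let $p_m(\theta)$ be its success probability with $m$ candidates. For a nonempty set $B$ of candidates, let $I(B,\theta)$ be the indicator that $\pol_\theta$, run on $B$ alone, accepts the best member of $B$. The three lemmas below hold for arbitrary $\arr$ and $\stay$.

The first step is to reveal the schedule.

\begin{lemma}\label{lem:known}
There is a threshold $\theta(Z)$, a function of the schedule alone, such that $v_n\le\E[I([n],\theta(Z))]$. Moreover, $\theta(Z)\le t$ whenever $K_t>n/2$.
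\end{lemma}

\begin{proof}
Condition on $Z$. The ranking stays uniform, so Lemma~\ref{lem:bellman} applies with deterministic pairs. In this instance $V(t,S_t)$ is the best success probability of a policy that rejects all of $S_t$. It is therefore non-increasing in $t$ and at most $1-K_t/n$. On the other hand $K_t/n$ is non-decreasing, and both sides of \eqref{eq:rule} depend on $t$ only through $S_t$. Hence \eqref{eq:rule} holds exactly on an interval $[\theta(Z),1]$ that starts at an arrival time and contains every $t$ with $K_t>n/2$. Which arrival it starts at depends only on the order of the $2n$ arrival and departure times, so $\theta(Z)$ is measurable. Given $Z$, no policy does better than $\pol_{\theta(Z)}$, and we take the expectation over $Z$.
\end{proof}

Next we describe when a threshold succeeds. In the instance formed by $B$ alone, let $Y_B$ be the departure time of the last finalist, and let $X_B<Y_B$ be that of the previous finalist, with $X_B=-1$ if there is none. By Observation~\ref{obs:finalist},
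\begin{equation}\label{eq:interval}
I(B,\theta)=\ind\{X_B<\theta\le Y_B\}=\ind\{X_B<\theta\}-\ind\{Y_B<\theta\}.
\end{equation}

\begin{lemma}\label{lem:delete}
If $B$ consists of the $m$ best candidates, then $I([n],\theta)\le I(B,\theta)$ for all $\theta$. In particular, $p_n(\theta)\le p_m(\theta)$ for $m\le n$.
\end{lemma}

\begin{proof}
By Observation~\ref{obs:finalist}, whether a candidate is a finalist does not depend on worse candidates. So $Y_B=Y_{[n]}$ and $X_B\le X_{[n]}$, and \eqref{eq:interval} applies.
\end{proof}

The last step removes the dependence on $Z$. We use the Glivenko--Cantelli theorem \citep[Theorem~20.6]{Billingsley}: for i.i.d.\ real random variables $\xi_1,\xi_2,\dots$, the quantity $\sup_\theta|\frac1r\sum_{j\le r}\ind\{\xi_j<\theta\}-\Pr[\xi_1<\theta]|$ tends to $0$ almost surely, and hence in expectation. Let $v=\limsup_n v_n$.

\begin{lemma}\label{lem:blocks}
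If $\arr(b)>1/2$, then $\sup_{\theta\in[0,b]}p_m(\theta)\ge v$ for every $m$.
\end{lemma}

\begin{proof}
Fix $m$, let $n\ge m$ and put $r=\lfloor n/m\rfloor$. Let $B_1$ consist of the $m$ best candidates, $B_2$ of the next $m$, and so on up to $B_r$.

Given $Z$, each block, listed from best to worst, is a uniformly random sequence of $m$ distinct names. So $\E[I(B_j,\theta(Z))]$ is the same for all $j$, and Lemmas~\ref{lem:known} and~\ref{lem:delete} give
\begin{equation}\label{eq:average}
v_n\le\E\bigl[I(B_1,\theta(Z))\bigr]=\E\Bigl[\frac1r\sum_{j=1}^r I(B_j,\theta(Z))\Bigr].
\end{equation}
Without conditioning on $Z$, the pairs $(A_i,L_i)$ listed in order of rank are i.i.d., so the blocks are independent copies of the instance with $m$ candidates. Put
\[
\Delta_n=\sup_\theta\Bigl|\frac1r\sum_{j=1}^r I(B_j,\theta)-p_m(\theta)\Bigr|.
\]
By \eqref{eq:interval} and the Glivenko--Cantelli theorem, applied to the $X_{B_j}$ and to the $Y_{B_j}$, we have $\E[\Delta_n]\to0$ as $n\to\infty$. Since $\theta(Z)\le b$ whenever $K_b>n/2$, inequality \eqref{eq:average} yields
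\[
v_n\le\E[p_m(\theta(Z))]+\E[\Delta_n]\le\sup_{\theta\in[0,b]}p_m(\theta)+\Pr[K_b\le n/2]+\E[\Delta_n].
\]
The middle term tends to $0$ by the law of large numbers, as $\arr(b)>1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
As $\arr$ has no point masses, there is a $b<1$ with $\arr(b)>1/2$. The sum $A_i+L_i$ has no point masses either, so a departure at any given time in $[0,b]$ has probability zero. By \eqref{eq:interval}, each $p_m$ is thus continuous on $[0,b]$. The sets
\[
C_m=\{\theta\in[0,b]:p_m(\theta)\ge v\}
\]
are therefore compact. They are nonempty by Lemma~\ref{lem:blocks} and nested by Lemma~\ref{lem:delete}, so they have a common point $t^*$. For every $n$,
\[
v\le p_n(t^*)\le v_n .
\]
Since $v=\limsup_n v_n$, both $p_n(t^*)$ and $v_n$ converge to $v$. Finally, almost surely nobody departs exactly at $t^*$, so $\pol^*$ has success probability $p_n(t^*)$.
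\end{proof}

\begin{remark}\label{rem:atoms}
If $\arr$ has point masses, take $b=1$ and choose $\theta_m$ with $p_m(\theta_m)\ge v-1/m$. Then $p_n(\theta_m)\ge v-1/m$ for all $n\le m$. Pass to a subsequence of $(\theta_m)$ that is non-decreasing or strictly decreasing, and let $t^*$ be its limit. By \eqref{eq:interval}, $p_n(\theta_m)$ tends to the success probability of the rule ``$t\ge t^*$'' in the first case and of ``$t>t^*$'' in the second. So one of these two rules succeeds with probability at least $v$ for all $n$.
\end{remark}

\subsection{Poisson arrivals}

As in \citet{KPV}, conditioning on the number of candidates transfers the result to Poisson arrivals.

\begin{corollary}
Let candidates arrive according to a Poisson process of rate $\delta$ on $[0,1]$, and let $\pol^*$ be the policy of Theorem~\ref{thm:limit} for uniform arrivals. The gap between the optimal success probability and that of $\pol^*$ tends to $0$ as $\delta\to\infty$.
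\end{corollary}

\begin{proof}
Let $N$ be the number of candidates. Given $N=n$, the arrival times are i.i.d.\ uniform, so no policy beats $\pol^*$ by more than $g_n=v_n-p_n(t^*)$, where $g_0=0$. Since $0\le g_n\le1$, $g_n\to0$ and $N\to\infty$ in probability, we get $\E[g_N]\to0$.
\end{proof}

\section{Future directions}

\citet{KPV} ask about the variant in which a departure is noticed only after it has happened. Our proofs do not cover it: announcing waiting times is harmless here only because a decision can always be postponed to the last moment. \emph{Is there another way of revealing information that makes this variant tractable?}

\begin{thebibliography}{99}

\bibitem[Billingsley(1995)]{Billingsley}
P.~Billingsley. \emph{Probability and Measure}. Wiley, third edition, 1995.

\bibitem[Brown et~al.(2010)]{BSS10}
D.~B. Brown, J.~E. Smith, and P.~Sun. Information relaxations and duality in stochastic dynamic programs. \emph{Operations Research}, 58(4):785--801, 2010.

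\bibitem[Bruss(1984)]{Bruss84}
F.~T. Bruss. A unified approach to a class of best choice problems with an unknown number of options. \emph{Annals of Probability}, 12(3):882--889, 1984.

\bibitem[Bruss and Samuels(1987)]{BS87}
F.~T. Bruss and S.~M. Samuels. A unified approach to a class of optimal selection problems with an unknown number of options. \emph{Annals of Probability}, 15(2):824--830, 1987.

\bibitem[Gianini(1977)]{Gianini77}
J.~Gianini. The infinite secretary problem as the limit of the finite problem. \emph{Annals of Probability}, 5(4):636--644, 1977.

\bibitem[Gianini and Samuels(1976)]{GS76}
J.~Gianini and S.~M. Samuels. The infinite secretary problem. \emph{Annals of Probability}, 4(3):418--432, 1976.

\bibitem[Gilbert and Mosteller(1966)]{GM66}
J.~P. Gilbert and F.~Mosteller. Recognizing the maximum of a sequence. \emph{Journal of the American Statistical Association}, 61:35--73, 1966.

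\bibitem[Ho and Krishnan(2015)]{HK15}
S.-Y. Ho and A.~Krishnan. A secretary problem with a sliding window for recalling applicants. arXiv:1508.07931, 2015.

\bibitem[Hoeffding(1963)]{Hoeffding63}
W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{Journal of the American Statistical Association}, 58:13--30, 1963.

\bibitem[Kesselheim et~al.(2019)]{KPV}
T.~Kesselheim, A.~Psomas, and S.~Vardi. How to hire secretaries with stochastic departures. arXiv:1909.08660, 2019. Journal version: On hiring secretaries with stochastic departures, \emph{Operations Research}, 2024, doi:10.1287/opre.2023.2476.

\bibitem[Lindley(1961)]{Lindley61}
D.~V. Lindley. Dynamic programming and decision theory. \emph{Applied Statistics}, 10:39--51, 1961.

\bibitem[Rocha(1993)]{Rocha93}
A.~L. Rocha. The infinite secretary problem with recall. \emph{Annals of Probability}, 21(2):898--916, 1993.

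\bibitem[Smith and Deely(1975)]{SD75}
M.~H. Smith and J.~J. Deely. A secretary problem with finite memory. \emph{Journal of the American Statistical Association}, 70:357--361, 1975.

\end{thebibliography}

\appendix

\section{An example with non-uniform arrivals}\label{app:example}

As in the corresponding example of \citet{KPV}, a burst of arrivals makes waiting attractive until the burst has passed.

\begin{example}[Monotonicity in time can fail]\label{ex:nonuniform}
Let $n=7$ and $L_i=0$. Let $A_i$ equal $1/2$ with probability $19/20$ and be uniform on $[0,1]$ otherwise. The classical rule that skips three candidates and takes the next best-so-far succeeds with probability
\[
\frac37\Bigl(\frac13+\frac14+\frac15+\frac16\Bigr)=\frac{57}{140},
\qquad\text{and}\qquad \frac27<\frac{57}{140}<\frac37 .
\]
This rule is available in $G(t,[k])$ for $k\le3$, by treating simultaneous arrivals in order of name. So rejecting is strictly better than accepting when $k\le2$. Now let $k=3$.

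If $t<1/2$, the four remaining candidates all arrive at time $1/2$ with probability at least $4/5$, and we can then take the best of them. Hence $V(t,3)\ge\frac45\cdot\frac47>\frac37$, and rejecting is strictly better.

If $1/2<t<1$, the remaining arrival times are almost surely distinct. This is the classical problem after three rejections, where the rule above is optimal because $\frac13+\frac14+\frac15+\frac16<1$ \citep{GM66}. Hence $V(t,3)=\frac{57}{140}<\frac37$, and accepting is strictly better.

Away from $1/2$, the third arrival time has a positive density on $(0,1)$, and the third arrival is a finalist with probability $1/3$. So every optimal bivariate policy has $\Theta_7(t,3)=0$ for almost all $t<1/2$ and $\Theta_7(t,3)=1$ for almost all $t>1/2$.
\end{example}

\end{document}
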